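\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[The CLT for random walks on discrete point processes]{A Short Proof of the Central Limit Theorem for Random Walks on Discrete Point Processes}
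\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on a stationary random subset of $\BZ^d$ which jumps to the closest point in a uniformly chosen coordinate direction. Berger and Rosenthal proved a quenched Central Limit Theorem (CLT) for this walk when the jumps have $2+\ep$ moments. We give a short proof, based on entropy and time reversal, which needs neither heat kernel bounds nor spatial sublinearity of the corrector. The proof uses only second moments and gives the quenched invariance principle, thus confirming two conjectures of Berger and Rosenthal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Limit theorems for a random walk in a random environment may be annealed, when one averages over the environment, or quenched, when a typical environment is held fixed. For reversible walks the annealed theory is soft. One approximates the displacement in $L^2$ by a martingale increment plus a gradient, and a maximal inequality for the stationary process disposes of the error, see \cite{KV86} and \cite{DFGW89}. In a fixed environment stationarity is lost. The usual remedy is to prove that the corrector, viewed as a function on space, grows sublinearly, and to combine this with heat kernel estimates. For this method see \cite{SS04}, \cite{BB07}, \cite{MP07} and the survey \cite{Bi11}.

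Berger and Rosenthal \cite{BR15} (see also \cite{Ro10}) carried out this program for random walks on discrete point processes, whose jumps are unbounded. They prove an isoperimetric inequality and deduce a heat kernel bound from a theorem of Morris and Peres. They then bound the mean displacement by Nash's method and the Nevo--Stein ergodic theorem for free groups. Finally, following \cite{BB07}, they construct the corrector by spectral calculus and show that it is sublinear along the axes and on average over boxes. Building on these results, Kubota \cite{Ku} obtained the invariance principle for finitely dependent point processes. For a related nearest neighbor model T\'oth \cite{To18} gave a streamlined proof of the quenched CLT. It too relies on a heat kernel bound, on spatial control of the corrector and on a moment of order $2+\ep$.

In this paper we prove the maximal inequality directly in a fixed environment, after which the soft annealed argument applies. The time reversal of the walk started at the origin is not the walk itself, but the difference between their transition probabilities is bounded by the growth of entropy. The same difference is also bounded from below in terms of the entropy, and this takes the place of the heat kernel bound.

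\subsection{The Model}

We keep the notation of \cite{BR15}. Let $\Om=\{0,1\}^{\BZ^d}$, with the product $\si$-algebra and the shifts $(\theta_x\om)(y)=\om(x+y)$. An environment $\om$ is identified with the set $\CP(\om)=\{x:\om(x)=1\}$. We write $\CE=\{\pm e_1,\dots,\pm e_d\}$ for the coordinate directions and $|\cdot|$ for the Euclidean norm. Let $Q$ be a probability measure on $\Om$.

\begin{ass}\label{ass:erg}
Each of $\theta_{e_1},\dots,\theta_{e_d}$ preserves $Q$ and is ergodic, and $Q(\CP(\om)=\emptyset)<1$.
\end{ass}

The event $\Om_0=\{\om(0)=1\}$ then has positive probability, and we set $P=Q(\,\cdot\,|\,\Om_0)$. By Birkhoff's theorem, almost surely every half-line of $\BZ^d$ parallel to an axis contains infinitely many points of $\CP(\om)$. This property is shift invariant, and we remove from $\Om_0$ the environments which lack it. For $\om\in\Om_0$, $x\in\CP(\om)$ and $e\in\CE$ put
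\[
 f_e(\om)=\min\{k\geq1:\om(ke)=1\},\qquad x^e=x+f_e(\theta_x\om)\,e .
\]
Thus $x^e$ is the first point of $\CP(\om)$ after $x$ in direction $e$, and $(x^e)^{-e}=x$.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $\CE$. The random walk in the environment $\om$ is
\[
 X_0=0,\qquad X_k=(X_{k-1})^{\xi_k}.
\]
Its (quenched) law and expectation are denoted by $P_\om$ and $E_\om$. Under $P_\om$ each $X_k$ takes finitely many values, so all quenched expectations and entropies below are finite.

\begin{ass}\label{ass:mom}
$\BE_P[f_e^2]<\infty$ for all $e\in\CE$.
\end{ass}

\begin{exam}
Let $T\subset\BZ$ be a stationary renewal set whose gaps have a finite second moment and no higher one. Keep each point of $\{x:x_1+\dots+x_d\in T\}$ independently with probability $\frac12$. Under $P$, $f_e$ is the sum of a geometric number of gaps. Both of our assumptions hold, while those of \cite{BR15} and \cite{Ku} do not.
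\end{exam}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Let $d\geq2$ and let Assumptions \ref{ass:erg} and \ref{ass:mom} hold. There is a positive definite matrix $D$, depending only on $d$ and $P$, such that for $P$ almost every $\om$ the process $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}$ converges in law under $P_\om$, in the Skorokhod topology, to a Brownian motion with covariance $D$. In particular, for $P$ almost every $\om$,
\[
 \frac{X_n}{\sqrt n}\ \Longrightarrow\ N(0,D)\qquad\text{under }P_\om .
\]
\end{thm}

The last assertion, under the stronger hypothesis that $\BE_P[f_e^{2+\ep}]<\infty$ for some $\ep>0$, is the high dimensional CLT which is the principal theorem of \cite{BR15}. Both the sufficiency of second moments and the invariance principle are conjectured in the last section of that paper. We do not revisit its results on velocity, on recurrence and transience, or on dimension one.

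Only textbook results are used without proof: the ergodic theorems recalled in Sect.~\ref{sec:env}, the elementary properties of entropy recalled in Sect.~\ref{sec:entropy}, Doob's inequality and the martingale invariance principle.

Several of the ideas are borrowed. Playing entropy against mean displacement is due to Nash \cite{Na58}, and was adapted to random walks in \cite{Ba04} and \cite{BR15}. The use of Hopf's ergodic theorem within Nash's argument appears in \cite{To18}. Entropy increments are used to bound distances between laws of random walks in \cite{EK10} and \cite{BDKY15}. The decomposition into forward and backward martingales is that of Lyons and Zheng \cite{LZ88}. For diffusions started at a point it is known to carry an extra term involving the logarithmic derivative of the heat kernel, see \cite[Sect.~3.2]{Kl10} and the references there. Our contribution is to combine these ideas into Proposition \ref{prop:entropy} and Theorem \ref{thm:max}, and to observe that no further estimate is needed.

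\medskip
\textbf{Structure of the paper.} Sect.~\ref{sec:env} recalls standard ergodic theory. The two estimates on which the proof rests are in Sect.~\ref{sec:entropy} (entropy) and Sect.~\ref{sec:max} (the maximal inequality). The corrector is treated in Sect.~\ref{sec:corr}, and Theorem \ref{thm:main} is deduced in Sect.~\ref{sec:clt}. Two questions are recorded in Sect.~\ref{sec:ques}.

\section{The Environment Seen From The Walk}\label{sec:env}

Everything in this section is classical. For $e\in\CE$ let $\si_e\om=\theta_{f_e(\om)e}\,\om$. This is a bijection of $\Om_0$ with inverse $\si_{-e}$. It is the first return map of $\theta_e$ to $\Om_0$. The first return map of an invertible ergodic measure preserving transformation preserves the conditioned measure and is ergodic (see \cite[Chapter 2]{Pe83}). Hence $\si_e$ preserves $P$ and is ergodic.

The environments $\om_k=\theta_{X_k}\om$ satisfy $\om_k=\si_{\xi_k}\om_{k-1}$. They form a Markov chain with stationary measure $P$ and transition operator $\Lambda F=\frac1{2d}\sum_{e}F\circ\si_e$.

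\begin{thm}\label{thm:erg}
Let $F\in L^1(P)$. For $P$ almost every $\om$,
\begin{align}
 \frac1n\sum_{k=0}^{n-1}E_\om[F(\om_k)]&\longrightarrow\BE_P[F],\label{eq:hopf}\\
 \frac1n\sum_{k=0}^{n-1}F(\om_k)&\longrightarrow\BE_P[F]\qquad P_\om\text{ almost surely.}\label{eq:birk}
\end{align}
\end{thm}

\begin{proof}
These are the ergodic theorems of Hopf and of Birkhoff. They hold for every Markov chain with a stationary probability measure whose bounded invariant functions are almost surely constant (see \cite{Kr85}). If $\phi$ is bounded and $\Lambda\phi=\phi$, then
\[
 \sum_{e}\BE_P[(\phi\circ\si_e-\phi)^2]=4d\,\BE_P[\phi\,(\phi-\Lambda\phi)]=0 .
\]
So $\phi$ is invariant under $\si_{e_1}$, and therefore almost surely constant.
\end{proof}

\section{Entropy And The Reversed Walk}\label{sec:entropy}

In this section $\om\in\Om_0$ is fixed and arbitrary. We show that the steps of the walk, read backwards in time, are close to uniform.

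\begin{defn}
Let $p_k(x)=P_\om(X_k=x)$. For $k\geq1$ and $p_k(x)>0$, the reversed walk leaves $x$ in direction $e$ with probability
\[
 q_k(x,e)=P_\om(\xi_k=-e\mid X_k=x)=\frac{p_{k-1}(x^e)}{2d\,p_k(x)} .
\]
Its deviation from uniformity is the random variable
\[
 \delta_k=\sum_{e\in\CE}\Big|q_k(X_k,e)-\frac1{2d}\Big| .
\]
\end{defn}

\begin{prop}\label{prop:entropy}
For every $n\geq1$,
\[
 \sum_{k=1}^n\sqrt k\;E_\om[\delta_k^2]\leq18\,d^{3/2}\,\big(1+E_\om|X_n|\big).
\]
\end{prop}

We write $H$ for Shannon entropy under $P_\om$, with natural logarithms. We shall use the chain rule, the fact that conditioning reduces entropy, and Pinsker's inequality $\sum\mu\log(\mu/\nu)\geq\frac12(\sum|\mu-\nu|)^2$ for probability vectors $\mu,\nu$. The last one implies that $H(Z)\leq-E_\om[\log\nu(Z)]$ for every probability vector $\nu$. See \cite{CT06} for these facts.

\begin{proof}
Put $H_k=H(X_k)$ and $R_k=\exp(H_k/d)$, so that $R_0=1$.

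\smallskip
\emph{Step 1: an upper bound on $\delta_k$.} The pairs $(X_{k-1},\xi_k)$ and $(X_k,\xi_k)$ determine each other, so $H_{k-1}+\log(2d)=H_k+H(\xi_k\mid X_k)$. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
 H_k-H_{k-1}=E_\om\sum_e q_k(X_k,e)\log\big(2d\,q_k(X_k,e)\big)\geq\tfrac12E_\om[\delta_k^2].
\end{equation}

\emph{Step 2: a lower bound on $\delta_k$.} We claim that
\begin{equation}\label{eq:lower}
 E_\om[\delta_k]\geq 1/R_{k-1}.
\end{equation}
Write $p=p_{k-1}$ and $Z=(Z_1,\dots,Z_d)=X_{k-1}$. If $p_k(x)=0$ then $p(x^e)=0$ for all $e$, and therefore
\[
 E_\om[\delta_k]=\frac1{2d}\sum_{x\in\CP(\om)}\sum_e|p(x^e)-p_k(x)|
 \geq\frac1{2d}\sum_{i=1}^d\sum_{x\in\CP(\om)}|p(x^{e_i})-p(x^{-e_i})| .
\]
Let $\ell$ be a line of $\BZ^d$ parallel to $e_i$. List the points of $\ell\cap\CP(\om)$ in order as $(x_j)_{j\in\BZ}$, with $p$ maximal at $x_0$. The sequence $p(x_{2j})$ vanishes for large $|j|$, so its total variation is at least $2p(x_0)$. Thus $\ell$ contributes at least $2\max_\ell p$ to the inner sum, and
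\[
 E_\om[\delta_k]\geq\frac1d\sum_{i=1}^d\ \sum_{\ell\parallel e_i}\max_\ell p .
\]
Let $\ell_i(Z)$ be the line through $Z$ parallel to $e_i$, and let $p(\ell)=\sum_{x\in\ell}p(x)$. By Jensen's inequality,
\begin{align*}
 \sum_{\ell\parallel e_i}\max_\ell p\ \geq\ E_\om\Big[\frac{p(Z)}{p(\ell_i(Z))}\Big]
 &\geq\exp\big(-H(Z_i\mid Z_j,\ j\neq i)\big)\\
 &\geq\exp\big(-H(Z_i\mid Z_1,\dots,Z_{i-1})\big).
\end{align*}
By the chain rule, the product over $i$ of the last expressions is $\exp(-H_{k-1})$. The inequality of arithmetic and geometric means now gives \eqref{eq:lower}.

\smallskip
\emph{Step 3: summation.} By \eqref{eq:pinsker}, \eqref{eq:lower} and the inequality $\exp(t)\geq1+t$,
\[
 R_k^2\geq R_{k-1}^2\Big(1+\frac1dE_\om[\delta_k^2]\Big)\geq R_{k-1}^2+\frac1d .
\]
Hence $R_{k-1}^2\geq k/d$ for all $k\geq 1$. Using \eqref{eq:pinsker} again,
\[
 R_k-R_{k-1}\geq\frac{R_{k-1}}{2d}\,E_\om[\delta_k^2]\geq\frac{\sqrt k}{2d^{3/2}}\,E_\om[\delta_k^2].
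\]
The sum in the proposition is therefore at most $2d^{3/2}R_n$.

It remains to check that $R_n\leq9s$, where $s=1+E_\om|X_n|$. Consider the probability vector $\nu(x)=c^{-d}\exp(-\sum_i|x_i|/s)$ on $\BZ^d$, where $c=\sum_{j\in\BZ}\exp(-|j|/s)\leq1+2s\leq3s$. Then $H_n\leq-E_\om[\log\nu(X_n)]\leq d\log(3s)+d$, which gives the bound.
\end{proof}

Step 2 is modeled on the entropy proof of the Loomis--Whitney inequality through Han's inequality \cite{Ha78}. Together with Step 1 it plays the part of Stam's inequality \cite{St59} between Fisher information and entropy power.

\section{Asymptotic Behavior Of Additive Functionals}\label{sec:max}

The purpose of this section is a diffusive bound which holds for every antisymmetric additive functional of the walk, with a constant proportional to its $L^2$ norm.

\begin{defn}
A \emph{field} is a measurable map $g:\Om_0\times\CE\to\BR^d$ such that
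\begin{equation}\label{eq:anti}
 g(\si_e\om,-e)=-g(\om,e)\qquad\text{for all }\om\text{ and }e.
\end{equation}
Let $\CH$ be the Hilbert space of fields with $\|g\|^2=\BE_P\sum_e|g(\om,e)|^2<\infty$, two fields being identified if they agree almost surely. For a field $g$ put
\[
 S_n(g)=\sum_{k=1}^n g(\om_{k-1},\xi_k),\qquad S_n^*(g)=\max_{j\leq n}|S_j(g)| .
\]
\end{defn}

The basic example is the displacement $w(\om,e)=f_e(\om)e$, for which $S_n(w)=X_n$. Assumption \ref{ass:mom} says exactly that $w\in\CH$.

\begin{thm}\label{thm:max}
There is a finite constant $K$, depending only on $d$ and $\|w\|$, such that for every $g\in\CH$ and $P$ almost every $\om$,
\[
 \limsup_{n\to\infty}\frac{E_\om[S_n^*(g)]}{\sqrt n}\leq K\|g\| .
\]
\end{thm}

We first prove an inequality which is valid in every environment.

\begin{lem}\label{lem:LZ}
Let $g$ be a field and $\om\in\Om_0$. Put $G=(\sum_e|g(\cdot,e)|^2)^{1/2}$, $a_k=E_\om[G(\om_k)^2]$ and $A_n=\sum_{k=0}^na_k$. Then
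\[
 E_\om[S_n^*(g)]\leq4\sqrt{A_n}+\frac12\sum_{k=1}^n\big(a_k\,E_\om[\delta_k^2]\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\CF_k=\si(X_j:j\leq k)$, $\CG_k=\si(X_j:j\geq k)$ and $b=\frac1{2d}\sum_eg(\cdot,e)$. By \eqref{eq:anti}, the $k$-th increment of $S(g)$ can be written in two ways:
\[
 \Delta_k=g(\om_{k-1},\xi_k)=-g(\om_k,-\xi_k).
\]
The first gives $E_\om[\Delta_k\mid\CF_{k-1}]=b(\om_{k-1})$. The $\si$-algebra $\CG_k$ is generated by $X_k$ and by the sequence $(\xi_j)_{j>k}$, which is independent of $(X_k,\xi_k)$. So the second gives
\[
 E_\om[\Delta_k\mid\CG_k]=-\sum_eq_k(X_k,e)\,g(\om_k,e)=-b(\om_k)+r_k,\qquad\text{with }|r_k|\leq\delta_k\,G(\om_k).
\]
Set $u_k=\Delta_k-E_\om[\Delta_k\mid\CF_{k-1}]$ and $v_k=\Delta_k-E_\om[\Delta_k\mid\CG_k]$. When the two decompositions of $\Delta_k$ are added and summed over $k$, the drifts telescope:
\begin{equation}\label{eq:LZ}
 2S_j(g)=\sum_{k=1}^ju_k+\sum_{k=1}^jv_k+\big(b(\om_0)-b(\om_j)\big)+\sum_{k=1}^jr_k .
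\end{equation}
We bound the expected maximum over $j\leq n$ of the norm of each of the four terms.

The sequence $u_1,\dots,u_n$ consists of martingale differences for $\CF_0\subset\dots\subset\CF_n$, and $v_n,\dots,v_1$ consists of martingale differences for $\CG_n\subset\dots\subset\CG_0$. Both $E_\om|u_k|^2$ and $E_\om|v_k|^2$ are at most $E_\om|\Delta_k|^2\leq a_k$. By Doob's $L^2$ inequality the first term contributes at most $2\sqrt{A_n}$. The second is a difference of two partial sums of $v_n,\dots,v_1$, and so contributes at most $4\sqrt{A_n}$. The third contributes at most $2\sqrt{A_n}$, because $\max_{j\leq n}|b(\om_j)|^2\leq\sum_{k=0}^nG(\om_k)^2$. For the fourth, $E_\om|r_k|\leq(a_kE_\om[\delta_k^2])^{1/2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Put $B_n=\sum_{k=1}^na_k/\sqrt k$. By \eqref{eq:hopf}, $A_n/n\to\|g\|^2$ for $P$ almost every $\om$, and summation by parts then gives $B_n/\sqrt n\to2\|g\|^2$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:entropy},
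\[
 \sum_{k=1}^n\big(a_kE_\om[\delta_k^2]\big)^{1/2}\leq\Big(18\,d^{3/2}B_n\,\big(1+E_\om|X_n|\big)\Big)^{1/2}.
\]
Writing $y_n=(1+E_\om|X_n|)/\sqrt n$, we obtain from Lemma \ref{lem:LZ} that, $P$ almost surely,
\begin{equation}\label{eq:key}
 \frac{E_\om[S_n^*(g)]}{\sqrt n}\leq\big(\|g\|+o(1)\big)\big(4+3d^{3/4}\sqrt{y_n}\big).
\end{equation}
First take $g=w$. Since $|X_n|\leq S_n^*(w)$, the inequality $\alpha\beta\leq\frac12\alpha^2+\frac12\beta^2$ gives
\[
 y_n\leq4\|w\|+\tfrac92d^{3/2}\|w\|^2+\tfrac12y_n+o(1).
\]
Each $y_n$ is finite, so $\limsup_n y_n\leq8\|w\|+9d^{3/2}\|w\|^2$ almost surely. Inserting this in \eqref{eq:key} for a general $g$ proves the theorem.
\end{proof}

\section{The Corrector}\label{sec:corr}

We now approximate the walk by a martingale. The corrector enters only as an element of $\CH$, and is never integrated to a function on $\CP(\om)$.

For a bounded measurable $\psi:\Om_0\to\BR^d$ define the field $\nabla\psi(\om,e)=\psi(\si_e\om)-\psi(\om)$. Let $\chi$ be the orthogonal projection of $w$ on the closure in $\CH$ of the space of these gradients, and put
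\[
 h=w-\chi,\qquad M_n=S_n(h).
\]
This is the standard construction by projection, see \cite{MP07} and \cite{Bi11}.

\begin{thm}\label{thm:corr}
For $P$ almost every $\om$, the process $(M_n)$ is a martingale under $P_\om$, and
\[
 \lim_{n\to\infty}\frac1{\sqrt n}\,E_\om\Big[\max_{j\leq n}|X_j-M_j|\Big]=0 .
\]
\end{thm}

\begin{proof}
By \eqref{eq:anti} and the invariance of $P$ under $\si_e$,
\[
 \BE_P[h(\om,e)\cdot\psi(\si_e\om)]=-\BE_P[h(\om,-e)\cdot\psi(\om)].
\]
Hence $0=\langle h,\nabla\psi\rangle=-2\,\BE_P\big[\psi\cdot\sum_eh(\cdot,e)\big]$ for every bounded $\psi$, and $\sum_eh(\cdot,e)=0$ almost surely. By stationarity, for $P$ almost every $\om$ this identity holds $P_\om$ almost surely at all of $\om_0,\om_1,\dots$. This is the martingale property.

Choose bounded functions $\psi_i$ with $\|\chi-\nabla\psi_i\|\to0$. For every $i$,
\[
 X_j-M_j=S_j(\chi)=S_j(\chi-\nabla\psi_i)+\psi_i(\om_j)-\psi_i(\om_0).
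\]
The last two terms are bounded uniformly in $j$. Apply Theorem \ref{thm:max} to the countably many fields $\chi-\nabla\psi_i$. For $P$ almost every $\om$ and all $i$ we get
\[
 \limsup_{n\to\infty}\frac1{\sqrt n}\,E_\om\Big[\max_{j\leq n}|X_j-M_j|\Big]\leq K\|\chi-\nabla\psi_i\| ,
\]
and it remains to let $i\to\infty$.
\end{proof}

\section{The Central Limit Theorem}\label{sec:clt}

The last step is the usual application of the martingale invariance principle, which we use in the following form.

\begin{thm}[see {\cite[Theorem VIII.3.33]{JS03}}]\label{thm:mart}
Let $(\eta_k)$ be square integrable $\BR^d$-valued martingale differences for a filtration $(\CF_k)$, and let $D$ be a deterministic matrix. Suppose that for every $\ep>0$, almost surely,
\[
 \frac1n\sum_{k=1}^nE[\eta_k\eta_k^{T}\mid\CF_{k-1}]\to D,\qquad
 \frac1n\sum_{k=1}^nE\big[|\eta_k|^2\ind_{\{|\eta_k|>\ep\sqrt n\}}\mid\CF_{k-1}\big]\to0 .
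\]
Then $(n^{-1/2}\sum_{k\leq nt}\eta_k)_{t\geq0}$ converges in law, in the Skorokhod topology, to a Brownian motion with covariance $D$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta_k=h(\om_{k-1},\xi_k)$, and define the integrable functions
\[
 \Gamma=\frac1{2d}\sum_eh(\cdot,e)h(\cdot,e)^{T},\qquad
 F_L=\frac1{2d}\sum_e|h(\cdot,e)|^2\ind_{\{|h(\cdot,e)|>L\}},\quad L=1,2,\dots
\]
Fix an $\om$ for which Theorem \ref{thm:corr} holds, and for which \eqref{eq:birk} holds for the entries of $\Gamma$ and for all the $F_L$. The first average in Theorem \ref{thm:mart} equals $\frac1n\sum_{k<n}\Gamma(\om_k)$, and so tends to $D=\BE_P[\Gamma]$. Once $\ep\sqrt n\geq L$, the second average is at most $\frac1n\sum_{k<n}F_L(\om_k)$. Its upper limit is therefore at most $\inf_L\BE_P[F_L]=0$. Hence $(M_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}$ converges under $P_\om$ to a Brownian motion with covariance $D$. By Theorem \ref{thm:corr}, its uniform distance from $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\geq0}$ on any bounded time interval tends to zero in probability, so the latter process has the same limit.

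Finally, $\BE_P[\nabla\psi(\cdot,e)]=0$ for every $\psi$ and $e$, so $\BE_P[\chi(\cdot,e)]=0$ and $\BE_P[h(\cdot,e)]=\BE_P[f_e]\,e$. As $f_e\geq1$, Jensen's inequality gives, for $z\in\BR^d$,
\[
 z\cdot Dz=\frac1{2d}\sum_e\BE_P\big[(z\cdot h(\cdot,e))^2\big]\geq\frac1{2d}\sum_e(z\cdot e)^2=\frac{|z|^2}d .
\]
Thus $D$ is positive definite.
\end{proof}

\section{Some Questions}\label{sec:ques}

Two related problems raised in \cite{BR15} are not answered by our argument. The first concerns Assumption \ref{ass:mom}, which we need in order to place the displacement in $\CH$.

\begin{ques}
For $d\geq2$, which point processes with $\BE_P[f_e^2]=\infty$ still satisfy a quenched CLT?
\end{ques}

The second concerns the transition probabilities. The lower bound \eqref{eq:lower} relies on every direction having probability $\frac1{2d}$, however long the jump.

\begin{ques}
Suppose that the walk jumps from $x$ to $x^e$ with probability proportional to $|x^e-x|^\alpha$. Under which moment conditions does Theorem \ref{thm:main} remain true?
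\end{ques}

\end{document}
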